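# The Full Hierarchy of Parameterised Argumentation Semantics for Extended Logic Programming and the Limits of its Well-founded Characterisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Schweimeier and Schroeder define a least fixpoint semantics $J_{x/y}$ for extended logic programs from a notion of attack $x$ for the opponent and a notion $y$ for the proponent. They order the semantics arising from five particular notions, identify one of them with the paraconsistent well-founded semantics WFSX$_p$, and ask what happens under priorities and for preferred and stable extensions. We answer both questions. For all Boolean combinations of undercuts and rebuts, with or without rule priorities, $J_{x/y}\subseteq J_{x'/y'}$ holds for every program iff $x'$ is empty, or $x'\subseteq x$ and $y-x^{-1}\subseteq y'$. We give corresponding criteria for admissible, complete, preferred and stable extensions. We then extend the WFSX$_p$ theorem to all fixpoints and to priorities, and determine its limits. Of the ten semantics in the original hierarchy, three are PTIME-complete, four are NP-complete and three are EXPTIME-complete. Without priorities, we find the exact complexity of all 54 semantics whose notions lie between strong undercut and attack.

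## 1 Introduction

Argumentation explains the meaning of a logic program through a dispute over derivations. An *undercut* derives a literal which the target assumes false by default. A *rebut* derives the explicit negation of one of the target's conclusions. Semantics differ in the challenges they allow each party. Dung (1993) gives the opponent both kinds and the proponent only undercuts. Prakken and Sartor (1997) disregard a rebut if its target undercuts it.

Schweimeier and Schroeder (2005), cited below as SS, made these choices into parameters. They have two main results. First, the 25 pairs formed from five notions of attack give ten semantics, whose inclusions they determine (SS, Theorem 9). Second, one of the ten is WFSX$_p$ (SS, Theorem 16). They leave open the effect of priorities and the case of preferred and stable extensions.

This paper strengthens both results.

- Theorem 4 determines the hierarchy for *all* notions of attack definable from undercuts, rebuts and rule priorities.
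- Theorem 7 determines the hierarchies of admissible, complete, preferred and stable extensions.
- Theorem 9 extends the correspondence with WFSX$_p$ to all fixpoints and to priorities.
- Theorem 10 and Corollary 11 classify the semantics by complexity. Three of the original ten provably admit no polynomial-time translation into WFSX$_p$, and four more admit none unless PTIME = NP.

Section 2 gives the definitions. Sections 3 and 4 establish the hierarchies, Section 5 treats the well-founded semantics, and Section 6 treats complexity. The longer proofs are in the Appendix.

## 2 Extended Logic Programming and Argumentation

We follow SS, adding the static rule priorities of Prakken and Sartor (1997) without strict rules.

### 2.1 Arguments

**Definition 1.** An *objective literal* is an atom or its explicit negation, with $\neg\neg L=L$. A *rule* has the form
$$L_0\gets L_1,\dots,L_m,\ not\ L_{m+1},\dots,not\ L_n$$
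with objective $L_i$. A *program* is a set of ground rules with a strict partial order $<$, where $\rho<\rho'$ means that $\rho'$ has priority. It is *plain* if $<$ is empty.

An *argument* is a finite nonempty sequence of rules in which every objective body literal is the head of a later rule. Its heads are its *conclusions*, and its default literals are its *assumptions*. It is *minimal* if it has a conclusion that no proper subsequence which is an argument also has.

**Lemma 1.** An argument $[\rho_1,\dots,\rho_n]$ is minimal iff its heads are distinct and the head of each $\rho_i$ with $i>1$ is an objective body literal of an earlier rule.

*Proof.* Let the argument be minimal for $L$. If two rules had the same head, the earlier could be deleted. So could a rule whose head is neither $L$ nor needed by an earlier rule. Hence $\rho_1$ has head $L$ and both conditions hold. Conversely, under these conditions a subargument concluding the head of $\rho_1$ contains $\rho_1$, and by induction every $\rho_i$. ∎

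In particular, every rule of a minimal argument is the first rule of a minimal subargument. As in SS, only minimal arguments take part in the semantics. From now on "argument" means "minimal argument".

### 2.2 Types and notions of attack

**Definition 2.** For rules $\rho,\rho'$, put

- $(\rho,\rho')\in\mathsf u$ (*undercut*) if $not\ head(\rho)$ is in the body of $\rho'$;
- $(\rho,\rho')\in\mathsf p$ (*prioritised rebut*) if $head(\rho)=\neg head(\rho')$ and $\rho\not<\rho'$.

Two arguments stand in one of these relations if some pair of their rules does. The ordinary rebut is $\mathsf r=\mathsf p\cup\mathsf p^{-1}$. In plain programs $\mathsf p=\mathsf r$.

The *type* $\tau(B,A)$ of $B$ against $A$ is the set of those relations among $\mathsf u,\mathsf u^{-1},\mathsf p,\mathsf p^{-1}$ which contain $(B,A)$. Inverting each member gives $\tau(A,B)=\tau(B,A)^{-1}$. The arguments are *related* if their type is nonempty.

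We work in two settings. In the *prioritised setting* all programs are allowed, and the set $\mathcal T$ of nonempty types has 15 elements. In the *plain setting* only plain programs are allowed, and $\mathcal T$ has seven elements:
$$\mathsf U=\{\mathsf u\},\quad \mathsf V=\{\mathsf u^{-1}\},\quad \mathsf M=\{\mathsf u,\mathsf u^{-1}\},\quad \mathsf R=\{\mathsf p,\mathsf p^{-1}\},$$
and the types $\mathsf{UR},\mathsf{VR},\mathsf{MR}$ obtained by adding $\mathsf R$ to the first three.

**Definition 3.** A *notion of attack* is a set $x\subseteq\mathcal T$. We identify it with the relation "$B$ $x$-attacks $A$", meaning $\tau(B,A)\in x$. The *standard* notions are the five of SS, with $\mathsf p$ as the rebut:
$$\mathsf u,\qquad \mathsf a=\mathsf u\cup\mathsf p,\qquad \mathsf d=\mathsf u\cup(\mathsf p-\mathsf u^{-1}),\qquad \mathsf{sa}=\mathsf a-\mathsf u^{-1},\qquad \mathsf{su}=\mathsf u-\mathsf u^{-1}.$$
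These are undercut, attack, defeat, strong attack and strong undercut. A notion is *regular* if $\mathsf{su}\subseteq x\subseteq\mathsf a$.

In the plain setting, a regular notion consists of $\mathsf{su}=\{\mathsf U,\mathsf{UR}\}$ and any subset of $\{\mathsf M,\mathsf{MR},\mathsf R,\mathsf{VR}\}$.

### 2.3 Justified arguments

**Definition 4.** $F_{x/y}(S)$ is the set of arguments each of whose $x$-attackers is $y$-attacked by a member of $S$. Its least fixpoint $J_{x/y}$ is the set of *$x/y$-justified* arguments. A literal is justified if it is a conclusion of a justified argument.

Let $J^\alpha$ be the transfinite iterates from $\emptyset$. The *rank* of a justified $A$ is the least $\alpha$ with $A\in J^{\alpha+1}$. Every $x$-attacker of $A$ is then $y$-attacked by a justified argument of smaller rank. Also, $x'\subseteq x$ and $y\subseteq y'$ imply $F_{x/y}(S)\subseteq F_{x'/y'}(S)$, and hence $J_{x/y}\subseteq J_{x'/y'}$ (SS, Theorem 3).

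## 3 Relationships between the Least Fixpoint Semantics

### 3.1 Redundant defences

The proponent gains nothing from a defence which the opponent can answer by repeating its attack. For $x=y$ this is the familiar reason for requiring strict defeat in Prakken and Sartor's dialogues. Theorems 4 and 6–8 of SS are further instances.

**Lemma 2.** $J_{x/y}=J_{x/(y-x^{-1})}$.

*Proof.* Put $y_0=y-x^{-1}$ and $J=J_{x/y_0}$, so that $J\subseteq J_{x/y}$. Suppose some $C\in J$ $y$-attacks $B$, and choose $C$ of least rank. If $B$ $x$-attacked $C$, a member of $J$ of smaller rank would $y_0$-attack $B$, contrary to this choice. So $C$ $y_0$-attacks $B$. Thus $F_{x/y}(J)=F_{x/y_0}(J)=J$, and $J_{x/y}\subseteq J$. ∎

### 3.2 Distinguishing programs

For a type $t$, possibly empty, construct a *$t$-pair* of rules $(\rho,\rho')$ as follows.

1. The head of $\rho$ is a fresh atom $h$. The head of $\rho'$ is $\neg h$ if $t$ contains $\mathsf p$ or $\mathsf p^{-1}$, and a second fresh atom otherwise.
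2. If $\mathsf u\in t$, put $not\ h$ in the body of $\rho'$. If $\mathsf u^{-1}\in t$, put $not\ head(\rho')$ in the body of $\rho$.
3. If $t$ contains $\mathsf p$ but not $\mathsf p^{-1}$, set $\rho'<\rho$. In the opposite case set $\rho<\rho'$.

Then $\tau([\rho],[\rho'])=t$, and neither argument is related to itself. Plain types give plain programs.

**Lemma 3.** For all types $s,t$ there is a program $P(s,t)$ with exactly four arguments $A,B,B',C$ such that
$$\tau(B,A)=s,\qquad \tau(C,B)=\tau(C,B')=t,$$
no other pairs are related, and only $A$ has the conclusion of $A$.

*Proof.* Take an $s$-pair $(\rho_1,\rho_A)$ and a $t$-pair $(\rho_C,\rho_2)$ on disjoint atoms. Add $head(\rho_2)$ to the body of $\rho_1$. The arguments are $A=[\rho_A]$, $B=[\rho_1,\rho_2]$, $B'=[\rho_2]$ and $C=[\rho_C]$. ∎

### 3.3 The hierarchy

**Theorem 4.** In either setting, the following are equivalent for all notions of attack $x,y,x',y'$.

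1. $J_{x/y}\subseteq J_{x'/y'}$ for every program.
2. For every program, every $x/y$-justified literal is $x'/y'$-justified.
3. Either $x'=\emptyset$, or $x'\subseteq x$ and $y-x^{-1}\subseteq y'$.

*Proof.* If $x'=\emptyset$, every argument is $x'/y'$-justified. Otherwise (3) implies (1) by Lemma 2 and monotonicity. Clearly (1) implies (2). Suppose now that (3) fails.

If there is $s\in x'-x$, use $P(s,\emptyset)$. The argument $A$ has no $x$-attacker, so it is $x/y$-justified.

Otherwise choose $s\in x'$ and $t\in(y-x^{-1})-y'$, and use $P(s,t)$. Since $t^{-1}\notin x$, the argument $C$ has no $x$-attacker. It $y$-attacks $B$, so $A$ is again $x/y$-justified.

In both cases $B$ $x'$-attacks $A$, and no argument other than $A$ can $y'$-attack $B$. By the rank condition, $A$ is not $x'/y'$-justified. Neither is its conclusion, so (2) fails. ∎

Define the *signature* of $x/y$ to be the map on $\mathcal T$ with value $-1$ on $x^{-1}$, value $+1$ on $y-x^{-1}$, and value $0$ elsewhere.

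**Corollary 5.** For $x'\ne\emptyset$, inclusion of semantics is the pointwise order on signatures. There are exactly $3^7-2^7+1$ distinct semantics in the plain setting and $3^{15}-2^{15}+1$ in the prioritised setting. In the plain setting, regular notions give 54 semantics, ordered as a product of chains of sizes $3,3,3,2$.

*Proof.* The first statement restates condition (3). Every map $\mathcal T\to\{-1,0,1\}$ is a signature, and those omitting $-1$ all give the semantics which accepts everything. For regular plain notions, the values at $\mathsf U,\mathsf V,\mathsf{VR}$ are $+1,-1,-1$. The value at $\mathsf{UR}$ is $\pm1$, and the values at $\mathsf M,\mathsf{MR},\mathsf R$ are free. ∎

**Corollary 6.** For standard notions in the prioritised setting, $J_{x/y}\subseteq J_{x'/y'}$ for every program iff

1. $x'\subseteq x$;
2. $y\supseteq\mathsf u$ and $x\not\supseteq\mathsf u$ together imply $y'\supseteq\mathsf u$; and
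3. $y\supseteq\mathsf{sa}$ implies $y'\supseteq\mathsf{sa}$.

This gives the fourteen semantics of Figure 1. In the plain setting, condition 3 is required only when $x\not\supseteq\mathsf{sa}$, which gives the ten semantics of SS.

*Proof.* Put $m=\mathsf u\cap\mathsf u^{-1}$ and $\pi=\mathsf p-\mathsf u-\mathsf u^{-1}$. Then $\mathsf u=\mathsf{su}\cup m$, $\mathsf{sa}=\mathsf{su}\cup\pi$ and $\mathsf d=\mathsf{su}\cup m\cup\pi$. Each standard notion contains $m$ or is disjoint from it, and likewise for $\pi$.

Since $\mathsf{su}\subseteq y'$ and $\mathsf a-\mathsf d\subseteq\mathsf{su}^{-1}\subseteq x^{-1}$, only $m$ and $\pi$ matter for the condition $y-x^{-1}\subseteq y'$. We have $m\subseteq x^{-1}$ iff $x\supseteq\mathsf u$. With priorities, $\pi\not\subseteq x^{-1}$, because $\{\mathsf p\}\in\pi$ and $\{\mathsf p^{-1}\}\notin\mathsf a$. Without them, $\pi=\{\mathsf R\}$ lies in $x^{-1}$ iff $x\supseteq\mathsf{sa}$. ∎

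```
        su/u                          su/d
       /    \                        /    \
   sa/u      su/su               sa/d      su/sa
       \    /     \                  \    /     \
       sa/su       u/u               sa/sa       u/d
            \     /                       \     /
              d/u                           d/d
               |                             |
              a/u                           a/d
```

*Figure 1. The standard semantics with priorities. Each node on the left also lies below the corresponding node on the right. Always $x/\mathsf d=x/\mathsf a$. If $x\supseteq\mathsf u$, then $x/\mathsf{su}=x/\mathsf u$ and $x/\mathsf{sa}=x/\mathsf d$.*

**Example 1.** Take the rules $q\gets not\ w$, $\ w$ and $\neg w$, and give the last fact priority over the other. Then $q$ is $\mathsf d/\mathsf d$-justified, but neither $\mathsf d/\mathsf u$- nor $\mathsf u/\mathsf u$-justified. By Lemma 2, $\mathsf d/\mathsf d$ is the semantics with strict defeat as defence, as used by Prakken and Sartor. With priorities it is therefore no longer contained in the well-founded semantics $\mathsf u/\mathsf u$.

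## 4 Preferred and Stable Extensions

We parameterise Dung's (1993, 1995) definitions using the consistency condition of SS.

**Definition 5.** A set $S$ is *$x$-consistent* if no member $x$-attacks a member. An $x$-consistent set is

- *$x/y$-admissible* if $S\subseteq F_{x/y}(S)$;
- *$x/y$-complete* if $S=F_{x/y}(S)$;
- *$x/y$-preferred* if it is maximal among admissible sets;
- *$x/y$-stable* if every argument outside $S$ is $y$-attacked by a member of $S$.

Write $\hat x=x\cup x^{-1}$.

**Theorem 7.** In either setting, let $x,y,x',y'$ contain $\mathsf U$ and not $\mathsf V$, as all regular notions do. For each kind of set below, every $x/y$-set is an $x'/y'$-set in every program iff the stated conditions hold.

| Kind | Conditions |
|---|---|
| admissible | $\hat x'\subseteq\hat x$, $\ y\subseteq y'$, $\ x'\subseteq x\cup y'^{-1}$ |
| complete | $\hat x'\subseteq\hat x$, $\ y\subseteq y'\subseteq y\cup x^{-1}$, $\ x\subseteq x'\subseteq x\cup y^{-1}$ |
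| preferred | $\hat x'=\hat x$, $\ y=y'$, $\ x-y^{-1}=x'-y^{-1}$ |
| stable | $\hat x'\subseteq\hat x$, $\ y\subseteq y'$ |

*Proof. Sufficiency.* If $\hat x'\subseteq\hat x$, then $x$-consistent sets are $x'$-consistent. The stable case follows at once.

Let $S$ be $x/y$-admissible and let $B$ $x'$-attack $A\in S$. Either $A$ itself $y'$-attacks $B$, or $B$ $x$-attacks $A$ and so is $y$-attacked from $S$. Hence $S$ is $x'/y'$-admissible. The preferred conditions give this inclusion in both directions, so the preferred sets coincide.

Let $S$ be $x/y$-complete. It is $x'/y'$-admissible by the above. If $C\in S$ $y'$-attacks $B$, then either $C$ $y$-attacks $B$ or $B$ $x$-attacks $C$. In both cases $B$ is $y$-attacked from $S$. As $x\subseteq x'$, we obtain $F_{x'/y'}(S)\subseteq F_{x/y}(S)=S$.

*Necessity.* Take a $t$-pair, with arguments $C,B$ and $\tau(C,B)=t$.

- If $t\notin\hat x$, then $\{B,C\}$ is an $x/y$-set of all four kinds. This forces $\hat x'\subseteq\hat x$.
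- If $t\in\hat x-\hat x'$, then $\{B,C\}$ is the only $x'/y'$-preferred set, and no $x/y$-preferred set equals it. This forces $\hat x=\hat x'$ in the preferred case.
- The set $\{C\}$ is $x/y$-stable iff $t\in y$. This completes the stable case.

Now add $not\ z_0$ to the body of the rule of $B$, and add the rules
$$w\gets not\ L,\qquad z_i\gets not\ z_{i+1}\quad(i\bmod 3),$$
where $L$ is the conclusion of $B$ and $w,z_i$ are fresh. Call the new arguments $A$ and $Z_i$. The pairs $(B,A)$, $(Z_0,B)$ and $(Z_{i+1},Z_i)$ have type $\mathsf U$.

No admissible set contains $Z_i$, since its only defender $Z_{i+2}$ conflicts with it. Hence none contains $B$, whose defence against $Z_0$ needs $Z_1$. For $S\subseteq\{A,C\}$ we have $F_{x/y}(S)\subseteq\{A,C\}$. This set contains $A$ iff $C\in S$ and $t\in y$. It contains $C$ iff the same condition holds or $t^{-1}\notin x$. We obtain:

| $t^{-1}\in x$ | $t\in y$ | admissible | complete | preferred |
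|---|---|---|---|---|
| no | no | $\emptyset,\{C\}$ | $\{C\}$ | $\{C\}$ |
| no | yes | $\emptyset,\{C\},\{A,C\}$ | $\{A,C\}$ | $\{A,C\}$ |
| yes | no | $\emptyset$ | $\emptyset$ | $\emptyset$ |
| yes | yes | $\emptyset,\{C\},\{A,C\}$ | $\emptyset,\{A,C\}$ | $\{A,C\}$ |

For each $t$, compare the row for $x/y$ with the row for $x'/y'$.

- Inclusion of admissible sets forces $y\subseteq y'$. It also forces $t^{-1}\in x$ whenever $t^{-1}\in x'$ and $t\notin y'$.
- Inclusion of complete sets permits only staying in a row, or passing from the second or third row to the fourth.
- Inclusion of preferred sets permits only staying in a row, or passing between the second and fourth.

These are the remaining conditions. ∎

**Corollary 8.** In either setting, two standard pairs always have the same preferred sets iff $y=y'$ and either $x=x'$ or $\{x,x'\}=\{\mathsf a,\mathsf d\}$. The same holds for stable sets. Each gives 20 semantics, while complete sets distinguish all 25 pairs.

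*Proof.* The types $\mathsf M$ and $\mathsf R$ distinguish the five sets $\hat x$, except that $\hat{\mathsf a}=\hat{\mathsf d}=\mathcal T$. Moreover $\mathsf a-\mathsf d\subseteq y^{-1}$ for every standard $y$. Apply Theorem 7. ∎

## 5 Argumentation Semantics and Well-founded Operators

For a plain program and a set $I$ of objective literals, $\Gamma I$ is obtained by deleting the rules containing $not\ L$ with $L\in I$, ignoring the remaining default literals, and taking all derivable literals. The operator $\Gamma_s$ also deletes the rules whose head $L$ has $\neg L\in I$. In WFSX$_p$, the true literals form the least fixpoint $I^*$ of $\Gamma\Gamma_s$, and the false ones are those outside $\Gamma_sI^*$ (Alferes et al. 1995). Write $\Gamma_{\mathsf u}=\Gamma$ and $\Gamma_{\mathsf a}=\Gamma_s$.

Priorities concern rules, so we work with sets of rules. For a relation $b$ on rules, $b[X]$ is the image of $X$ under $b$. Let $\mathit{rules}(S)$ be the set of rules occurring in members of $S$. Let $\mathrm{Der}(Q)$ be the set of rules occurring in arguments built entirely from $Q$. For $y\in\{\mathsf u,\mathsf a\}$, put
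$$G_y(X)=\mathrm{Der}(P-y[X]).$$
Let $\mathit{acc}(X)$ be the set of arguments each of whose $x$-attackers has a rule in $y[X]$. Put $\Phi_{x/y}=\mathit{rules}\circ\mathit{acc}$.

**Theorem 9.** Let $P$ be any program, $x$ any notion of attack, and $y\in\{\mathsf u,\mathsf a\}$.

1. The map $\mathit{rules}$ is an order isomorphism from the fixpoints of $F_{x/y}$ onto those of $\Phi_{x/y}$, with inverse $\mathit{acc}$.
2. If $x\in\{\mathsf u,\mathsf a\}$, then $\Phi_{x/y}=G_xG_y$.
3. If moreover $P$ is plain, taking conclusions is an order isomorphism from the fixpoints of $F_{x/y}$ onto those of $\Gamma_x\Gamma_y$.

*Proof.* (1) An argument is $y$-attacked from $S$ iff it has a rule in $y[\mathit{rules}(S)]$. So $F_{x/y}=\mathit{acc}\circ\mathit{rules}$. Any two monotone maps $f,g$ restrict to mutually inverse isomorphisms between the fixpoints of $gf$ and of $fg$.

(2) The arguments avoiding $y[X]$ together use exactly the rules $G_y(X)$. Hence $A\in\mathit{acc}(X)$ iff $A$ avoids $x[G_y(X)]$.

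(3) In a plain program, $y[X]$ depends only on the set $I$ of heads of $X$. It is exactly the set of rules deleted in computing $\Gamma_yI$, so the heads of $G_y(X)$ form $\Gamma_yI$. Thus $\mathit{acc}(X)$ depends only on $I$, and its conclusions form $\Gamma_x\Gamma_yI$. Argue as in (1). ∎

Theorem 16 of SS is the least fixpoint case of (3) for $\mathsf u/\mathsf a$. Here $L\notin\Gamma_sI^*$ says precisely that every argument concluding $L$ is attacked by a justified one. Part (2) gives its prioritised version.

By Corollary 6, part (1) describes $J_{x/y}$ for every standard pair except the four with $x,y\in\{\mathsf{su},\mathsf{sa}\}$. In these cases the semantics of a finite program is reached in at most $|P|$ iterations. The next section determines the cost of the iteration and explains the exceptions.

## 6 Complexity

Let $\mathrm{Just}(x/y)$ be the problem of deciding whether a given literal is $x/y$-justified in a given finite program.

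**Theorem 10.** In the plain setting, let $x,y$ be regular. If $\mathsf M$ or $\mathsf{MR}$ belongs to neither $x$ nor $y$, then $\mathrm{Just}(x/y)$ is EXPTIME-complete. This covers 30 of the 54 semantics. Otherwise it is complete for the class shown.

| Opponent's notion | Class | Semantics |
|---|---|---|
| $x=\mathsf u$ or $x=\mathsf a$ | PTIME | 3 |
| $x-\mathsf{su}=\{\mathsf M,\mathsf{MR},\mathsf{VR}\}$ | coNP | 2 |
| $x-\mathsf{su}=\{\mathsf{MR}\}$, $\{\mathsf{MR},\mathsf R\}$ or $\{\mathsf{MR},\mathsf{VR}\}$ | $\Delta_2^p$ | 5 |
| $x-\mathsf{su}=\{\mathsf{VR}\}$ or $\{\mathsf M,\mathsf{VR}\}$ | $\Sigma_2^p$ | 4 |
| the other eight notions | NP | 10 |

*Proof.* Informally, if neither player may use some type of mutual undercut, then a counter-undercut cancels a move. An argument can use this to insist that its attackers copy a long word, so that the dispute simulates an alternating machine. Otherwise Theorem 9 applies, and the cost lies in finding acceptable arguments. The full proof is in the Appendix. ∎

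**Corollary 11.** For standard $x,y$, with or without priorities, $\mathrm{Just}(x/y)$ is

- PTIME-complete if $x\in\{\mathsf u,\mathsf a\}$;
- EXPTIME-complete if $x,y\in\{\mathsf{su},\mathsf{sa}\}$;
- NP-complete otherwise.

*Proof.* The lower bounds follow from Theorem 10. Outside the second case, Corollary 6 lets us take $y\in\{\mathsf u,\mathsf a\}$. The upper bounds (a)–(c) of Appendix A.1 allow priorities. ∎

Since PTIME $\neq$ EXPTIME, none of $\mathsf{su}/\mathsf{su}$, $\mathsf{su}/\mathsf{sa}$ and $\mathsf{sa}/\mathsf{su}$ can be translated in polynomial time into WFSX$_p$ or any other tractable semantics. Unless PTIME = NP, the same holds for $\mathsf d/\mathsf{su}$, $\mathsf{sa}/\mathsf u$, $\mathsf{su}/\mathsf u$ and $\mathsf{su}/\mathsf a$.

**Remark.** SS regard the restriction to minimal arguments as inessential, but it affects the semantics. In the program for $x=\mathsf d$ in Appendix A.3, a non-minimal argument containing every $e_\ell$ would justify $g$ even for an unsatisfiable formula. Our bounds concern the definitions of SS. They make no claim about Prakken and Sartor's original system, which admits non-minimal arguments.

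## 7 Related Work

The framework and the results strengthened here are due to SS, who also note the least fixpoint correspondences for the other products of $\Gamma$ and $\Gamma_s$. Wu et al. (2009) relate complete extensions to three-valued stable models of normal programs. Theorem 9(3) is an analogue for explicit negation. Brewka (1996) gives a different well-founded semantics with priorities, which may themselves be derived.

Modgil and Prakken (2013) use separate relations for conflict and for acceptability. Bernreiter et al. (2022) compare four ways of modifying an attack relation by preferences. These works study particular relations, whereas Theorems 4 and 7 give criteria for whole families.

The complexity of assumption-based argumentation is studied by Dimopoulos et al. (2002) and, with preferences, by Lehtonen et al. (2021). The closest work to Sections 5 and 6 is that of Lehtonen et al. (2024). They recast ASPIC$^+$ with last-link preferences in terms of defeasible elements and show that grounded acceptance is polynomial. Our tractable cases rest on the same principle. We know of no earlier complexity classification of the hierarchy of SS.

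## 8 Conclusion and Further Work

One criterion determines the least fixpoint hierarchy for all notions of attack, with or without rule priorities. Similar criteria govern admissible, complete, preferred and stable extensions. The correspondence with WFSX$_p$ extends to all fixpoints and to priorities. Among the standard semantics, a polynomial-time characterisation exists when the opponent uses $\mathsf u$ or $\mathsf a$ and, unless PTIME = NP, only then.

We have not treated strict rules or derived priorities. The complexity of non-standard notions with priorities, and of the parameterised preferred and stable semantics, remains open.

## Appendix A: Proof of Theorem 10

### A.1 Upper bounds

**(a) EXPTIME.** By Lemma 1 an argument has at most $|P|$ rules. We can therefore list all arguments and iterate $F_{x/y}$ in exponential time.

In the other cases $\mathsf M,\mathsf{MR}\in x\cup y$. Replace $y$ by $\mathsf a$ if $\mathsf R\in y$, and by $\mathsf u$ otherwise. This leaves $y-x^{-1}$ unchanged, and hence the semantics. By Theorem 9, the justified literals are the heads of the least fixpoint $X^*$ of $\Phi=\Phi_{x/y}$. Given $X$, call an argument *live* if it avoids $y[X]$.

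**(b) PTIME.** By Lemma 1, $\rho\in\mathrm{Der}(Q)$ iff $\rho\in Q$ and its objective body literals are derivable from those rules of $Q$ whose head differs from that of $\rho$, ignoring default literals. So $\mathrm{Der}$ is polynomial. Apply Theorem 9(2).

**(c) $\Sigma_2^p$ and NP.** Start from $X=\emptyset$. While $\Phi(X)\not\subseteq X$, add the rules of some $A\in\mathit{acc}(X)$ containing a new rule. Every set produced lies in $X^*$, and after at most $|P|$ steps we reach $X^*$. Such a sequence of arguments is a certificate. The test $A\in\mathit{acc}(X)$ is in coNP, so the problem is in $\Sigma_2^p$.

Suppose $x$ is a union of relations $b-(b_1\cup\dots\cup b_k)$, with $b,b_i\in\{\mathsf u,\mathsf u^{-1},\mathsf p,\mathsf p^{-1}\}$ and $k\ge0$. Some live argument stands in such a relation to $A$ iff
$$\mathrm{Der}\bigl(P-y[X]-b_1^{-1}[A]-\dots-b_k^{-1}[A]\bigr)\cap b^{-1}[A]\ne\emptyset .$$
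The test is then polynomial, so the problem is in NP. All standard notions have this form. So do the eight notions of the last row, each of which is the union of $\mathsf{su}$ with some of $\mathsf u$, $\mathsf r$, $\mathsf u-\mathsf r$, $\mathsf r-\mathsf u$ and $\mathsf r-\mathsf u^{-1}$.

**(d) $\Delta_2^p$.** The three notions are
$$\mathsf{su}\cup(\mathsf u\cap\mathsf r),\qquad \mathsf{sa}\cup(\mathsf u\cap\mathsf r),\qquad \mathsf{su}\cup(\mathsf u\cap\mathsf r)\cup(\mathsf u^{-1}\cap\mathsf r).$$
Given $X$, ask an NP oracle, for each pair of rules $\rho,\rho'$, whether some live argument rebuts $\rho$ and undercuts $\rho'$. Ask also whether one rebuts $\rho$ and is undercut by $\rho'$. With these answers and (c), the test $A\in\mathit{acc}(X)$ is polynomial. A further $|P|$ queries compute $\Phi(X)$, and $|P|$ rounds compute $X^*$.

**(e) coNP.** Here $x=\mathsf u\cup(\mathsf u^{-1}\cap\mathsf r)$. A literal is unjustified iff it is not a head of some $X$ with $\Phi(X)\subseteq X$. It suffices to show that this inclusion can be certified in NP.

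An $x$-attacker of a subargument also attacks the whole argument, so $\mathit{acc}(X)$ is closed under subarguments. Considering the last rule of an argument that lies outside $X$, we see that $\Phi(X)\not\subseteq X$ iff some $A\in\mathit{acc}(X)$ has its first rule $\rho$ outside $X$ and all its other rules in $X$.

No rule of $X$ undercuts a live argument. So an argument of this shape has a live $x$-attacker iff it meets $K_\rho$, the set of rules $\rho'$ for which some live $B$ either undercuts $\rho'$, or rebuts $\rho'$ and is undercut by $\rho$. Therefore $\Phi(X)\subseteq X$ iff
$$\rho\notin\mathrm{Der}\bigl((X\cup\{\rho\})-K_\rho\bigr)\quad\text{for all }\rho\notin X.$$
This condition is preserved when $K_\rho$ grows. It is thus enough to guess subsets of the $K_\rho$, with a witness $B$ for each element, and check the condition for these subsets.

### A.2 EXPTIME-hardness

Let $t\in\{\mathsf M,\mathsf{MR}\}$ lie outside $x\cup y$. Recall that $\mathsf U\in x\cap y$ and $\mathsf V\notin x\cup y$.

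EXPTIME equals alternating polynomial space (Chandra et al. 1981). Fix a one-tape alternating machine with a polynomial space bound. Assume that it starts in a universal state and that universal and existential states alternate. Configurations without successors accept iff they are universal.

For a given input, configurations are words of polynomial length $n\ge2$ over a fixed alphabet. A finite automaton reading two words in parallel recognises the successor relation. Unrolling it gives a polynomial-size graph with layers $0,\dots,n$, one source and one sink. Its edges are labelled by pairs of symbols, and its source–sink paths spell exactly the *moves* $(w,w')$.

Add a path with fresh inner nodes spelling $(\#^n,w_0)$, where $\#$ is a new symbol and $w_0$ is the initial configuration. Let $v^*$ be one of its inner nodes.

Let $\Lambda$ be the least set containing $w$ whenever every move $(w,w')$ can be followed by a move $(w',w'')$ with $w''\in\Lambda$. The machine accepts iff $w_0\in\Lambda$.

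**The program.** Suppose first that $t=\mathsf{MR}$. For each *phase* $j \bmod 3$, take the following rules, for all positions $i$ and symbols $\sigma$, and add $not\ \neg g_j$ to every body:
$$g_j\gets q^j_{\rm source},\ not\ g_{j+1};\qquad q^j_{\rm sink};\qquad c^j_{i,\sigma};\qquad \neg c^{j-1}_{i,\sigma}\gets not\ c^{j-1}_{i,\sigma}.$$
For each edge $v\to v'$ into layer $i$ with label $(\sigma,\sigma')$, take also
$$q^j_v\gets q^j_{v'},\ c^j_{i,\sigma'},\ \{\neg c^{j-1}_{i,\sigma''}:\sigma''\ne\sigma\},\ not\ \neg g_j .$$
Finally, add the rules of the three arguments $Z_j=[\neg g_j\gets not\ g_j]$.

If $t=\mathsf M$, replace every explicitly negated atom by a fresh atom.

**Types.** Every argument other than the $Z_j$ uses the rules of one phase. Call it *full* if it concludes $g_j$, and *partial* otherwise. By Lemma 1, a full argument follows a source–sink path and so represents a move. Every move is represented in every phase. The rules give the following types.

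- $Z_j$ has type $\mathsf U$ against the partial arguments of phase $j$ and type $t$ against the full ones. It is related to nothing else.
- Full arguments of the same phase are unrelated.
- Let $A$ represent $(w,w')$ in phase $j$, and let $B$ represent $(w'',w''')$ in phase $j+1$. Then $B$ undercuts $A$ on $g_{j+1}$. The only other interaction is through some $c^j_{i,w'_i}$, and it occurs iff $w'_i\ne w''_i$. So $\tau(B,A)=\mathsf U$ if $w'=w''$, and $\tau(B,A)=t$ otherwise.

**Correctness.** Nothing $x$-attacks or $y$-attacks $Z_j$. So $Z_j$ is justified, no partial argument is justified, and every attack by a partial argument is answered.

The remaining attackers of a full argument are exactly its continuations in the next phase. The only justified arguments that can answer them are their own continuations. Hence a full argument representing $(w,w')$ is justified iff $w'\in\Lambda$. One direction is an induction on rank, and the other an induction on the construction of $\Lambda$.

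It follows that $q^0_{v^*}$ is justified iff the machine accepts.

### A.3 PTIME- and NP-hardness

Without negation, all arguments are justified. PTIME-hardness thus follows from that of propositional Horn entailment (Dantsin et al. 2001).

**Lemma 12.** Suppose the arguments of a program divide into *proposals* and *objections*, and arguments of the same kind are never related. Then some proposal is justified iff some proposal has no $x$-attacker.

*Proof.* An unattacked argument is justified. An attacker of a justified proposal of least rank would be an objection, and would have to be answered by a justified proposal of smaller rank. ∎

Let $\varphi$ be a CNF formula over $v_1,\dots,v_n$ with nonempty clauses, and let $\ell$ range over propositional literals. Take the rules
$$g\gets b_1,\dots,b_n;\qquad b_i\gets e_\ell\quad(\ell\in\{v_i,\bar v_i\}).$$
The proposals are the arguments whose first head is $g$, $b_i$ or $e_\ell$. A proposal concluding $g$ is *full*. It contains one $e_\ell$ for each variable and represents the assignment making these $\ell$ true.

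Each notion in the NP row omits $\mathsf M$, omits $\mathsf{MR}$, or equals $\mathsf d$.

*Case $t\notin x$, with $t\in\{\mathsf M,\mathsf{MR}\}$.* Let $z$ be a fresh atom if $t=\mathsf M$, and $z=\neg g$ if $t=\mathsf{MR}$. Complete the program, called $N_t(\varphi)$, by
$$e_\ell\gets not\ z;\qquad z\gets not\ g;\qquad z\gets not\ e_{\ell_1},\dots,not\ e_{\ell_k}$$
for all $\ell$ and all clauses $\ell_1\vee\dots\vee\ell_k$. The objection $[z\gets not\ g]$ has type $t$ against full proposals and $\mathsf U$ against the others. A clause objection has type $t$ against a full proposal satisfying the clause, and type $\mathsf U$ or $\mathsf{UR}$ against any other full proposal.

*Case $x=\mathsf d$.* Add instead
$$e_\ell;\qquad \neg e_\ell\gets not\ g;\qquad \neg g\gets not\ e_{\ell_1},\dots,not\ e_{\ell_k}.$$
A proposal which is not full is attacked with type $\mathsf R$ by some $[\neg e_\ell\gets not\ g]$. Against a full proposal, the objections for violated clauses have type $\mathsf R$, and all others have type $\mathsf V$ or $\mathsf{VR}$.

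In both cases the unattacked proposals are exactly the full ones representing models. By Lemma 12, $g$ is justified iff $\varphi$ is satisfiable.

### A.4 coNP- and $\Sigma_2^p$-hardness

The next construction is modelled on the hardness of routing a simple directed path through a prescribed vertex (Fortune et al. 1980). For $\varphi$ with clauses $\kappa_1,\dots,\kappa_m$, let $\mathit{Path}(\varphi)$ consist of
$$q_{i-1}\gets f_\ell;\qquad f_\ell\gets q_i;\qquad f_\ell\qquad(\ell\in\{v_i,\bar v_i\}),$$
$$q_{n+j-1}\gets q_{n+j},\ f_\ell\qquad(\ell\in\kappa_j).$$
Call $q_{i-1}\gets f_\ell$ the *selector* of $\ell$.

We shall add an *entry rule*, whose only objective body literal is $q_0$ and whose head is not an objective body literal of any rule. We shall also add an *exit rule* with head $q_{n+m}$. Selectors and the exit rule may receive further body literals. These are default literals, or new literals defined by a single rule without objective body literals. A *traversal* is an argument containing both the entry and the exit rule.

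**Lemma 13.** A traversal contains one selector for each variable, and making the selected literals false gives a model of $\varphi$. Every model arises in this way.

*Proof.* Say that a conclusion *calls* the objective body literals of its rule. By Lemma 1, this relation is acyclic, and a chain of calls leads from $q_0$ to $q_{n+m}$. The chain must begin $q_0,f_{\ell_1},q_1,\dots,f_{\ell_n},q_n$. It must then continue through $q_{n+1},\dots,q_{n+m}$, since a step to some $f_\ell$ could only lead back to an earlier $q_i$.

So the traversal contains a rule for every clause. The literal used in that rule is not one of the $\ell_i$, as this would close a cycle. It is therefore true.

Conversely, given a model, lead the chain through its false literals. Choose a true literal $\ell$ in each clause, and derive these $f_\ell$ as facts. ∎

**coNP.** Here $\mathsf{VR}\in x$ and $\mathsf R\notin x$. To $\mathit{Path}(\varphi)$ add the fact $g$, the entry rule $\neg g\gets q_0$ and the exit rule $q_{n+m}\gets not\ g$. Take $[g]$ as the only proposal. Traversals have type $\mathsf{VR}$ against it, and every other related argument has type $\mathsf R$ or $\mathsf V$. By Lemmas 12 and 13, $g$ is justified iff $\varphi$ is unsatisfiable.

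**$\Sigma_2^p$.** Here $\mathsf{VR}\in x$ and $\mathsf R,\mathsf{MR}\notin x$. It is $\Sigma_2^p$-complete to decide whether some assignment to $v_1,\dots,v_k$ extends to no model of a CNF formula $\varphi$ (Stockmeyer 1976). For $i\le k$ and $\ell\in\{v_i,\bar v_i\}$, take
$$g\gets g';\qquad g'\gets b_1,\dots,b_k;\qquad b_i\gets e_\ell;\qquad e_\ell\gets not\ \neg e_\ell,\ not\ \neg g.$$
The arguments built from these rules are the proposals. The objections are built from
$$\neg g\gets not\ g;\qquad \neg e_\ell\gets not\ e_\ell$$
and from $\mathit{Path}(\varphi)$, with entry rule $\neg g'\gets q_0$ and exit rule $q_{n+m}\gets not\ g'$. For the literals $\ell$ above, add $\neg e_\ell$ to the body of the selector of $\ell$. Lemma 12 applies to this division.

The objection $[\neg g\gets not\ g]$ has type $\mathsf U$ against every proposal that does not conclude $g$. Let $A$ conclude $g$ and represent the assignment $\alpha$. That objection has type $\mathsf{MR}$ against $A$. So does any objection containing $\neg e_\ell$ with $\ell$ true under $\alpha$.

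No other objection undercuts $A$. Such an objection rebuts $A$ iff it contains the entry rule, and is undercut by $A$ iff it contains the exit rule. So the $x$-attackers of $A$ are exactly the traversals whose model extends $\alpha$. Hence $g$ is justified iff some $\alpha$ extends to no model.

### A.5 $\Delta_2^p$-hardness

Here $\mathsf M\notin x$ and $\mathsf{MR}\in x$, and at least one of $\mathsf R,\mathsf{VR}$ lies outside $x$. It is $\Delta_2^p$-complete to decide whether $\varphi$ is satisfiable and a given variable is true in its lexicographically greatest model (Krentel 1988). We may take $\varphi$ in CNF by placing auxiliary variables last.

For each $i$ we introduce atoms $\mathit{tr}_i,\mathit{fa}_i,k_i,h_i$, the rule $k_i\gets not\ \mathit{fa}_i$, and two modules whose remaining atoms are private.

**First module.** Take $N_{\mathsf M}(\varphi\wedge v_i)$ with $g$ renamed $\mathit{tr}_i$. For $j<i$, add $not\ k_j$ to the body of the rule for $e_{\bar v_j}$.

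**Second module.** Take $\mathit{fa}_i\gets not\ h_i$ and $\mathit{Path}(\varphi\wedge v_i)$. The entry rule is $h_i\gets q_0,\ not\ \mathit{fa}_i$, and the exit rule has body $\neg\mathit{fa}_i$. Add the fact $\neg\mathit{fa}_i$ if $\mathsf R\notin x$, and the rule $\neg\mathit{fa}_i\gets not\ \mathit{fa}_i$ otherwise. For $j<i$, add $not\ \mathit{tr}_j$ to the body of the selector of $v_j$.

The objections of the first module are related only to its proposals. As in Lemma 12, a justified proposal of least rank in this module is attacked by none of them. It is therefore full and represents a model $\beta$ of $\varphi\wedge v_i$. The only attackers of a proposal representing such a model are the $[k_j\gets not\ \mathit{fa}_j]$ with $j<i$ and $\beta(v_j)=0$. Each is $y$-attacked by the argument for $\mathit{fa}_j$ and by nothing else. Hence:

(A) $\mathit{tr}_i$ is justified iff $\varphi\wedge v_i$ has a model $\beta$ such that $\mathit{fa}_j$ is justified whenever $j<i$ and $\beta(v_j)=0$.

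Now consider types against $[\mathit{fa}_i\gets not\ h_i]$. An argument concluding $h_i$ has type $\mathsf{MR}$ if it is a traversal, and $\mathsf M$ otherwise. Any other argument concluding $\neg\mathit{fa}_i$ has type $\mathsf R$ or $\mathsf{VR}$, and the rule for $\neg\mathit{fa}_i$ was chosen to put this type outside $x$. The argument for $k_i$ has type $\mathsf V$.

So the attackers are exactly the traversals. Apart from the argument for $\mathit{fa}_i$ itself, the $y$-attackers of a traversal are the arguments concluding some $\mathit{tr}_j$ for which it assumes $not\ \mathit{tr}_j$. By Lemma 13:

(B) $\mathit{fa}_i$ is justified iff every model $\beta$ of $\varphi\wedge v_i$ has some $j<i$ with $\beta(v_j)=0$ and $\mathit{tr}_j$ justified.

If $\varphi$ is unsatisfiable, no $\mathit{tr}_i$ is justified. Otherwise let $\alpha$ be its greatest model. We show by induction on $i$ that $\mathit{tr}_i$ is justified iff $\alpha(v_i)=1$, and $\mathit{fa}_i$ is justified iff $\alpha(v_i)=0$.

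By the induction hypothesis, (A) asks for a model $\beta$ with $\beta(v_i)=1$ and $\beta(v_j)\ge\alpha(v_j)$ for all $j<i$, and (B) says that there is none. By maximality of $\alpha$, such a $\beta$ exists iff $\alpha(v_i)=1$. This completes the induction and the proof of Theorem 10. ∎
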